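# Generalized Bi-Schrödinger Flows in the Energy-Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized bi-Schrödinger flows were introduced by Ding and Wang as the geometric form of the third-order vortex filament model. Their energy is critical when the domain has dimension four. We study these flows from $\mathbb R^4$ to an arbitrary compact Kähler manifold. We prove that a smooth flow with bounded $H^2$ norm can become singular only if $|\nabla u|^4$ concentrates in shrinking balls. When the two quadratic terms of the energy do not have opposite signs, small data generate global smooth flows. In the scale-invariant case these flows scatter, and so do flows of arbitrarily large energy, provided that each dyadic frequency initially carries little of it. No symmetry of the data or of the target is assumed.

## 1. Introduction

The tangent vector of a vortex filament moving by localized induction is a Schrödinger flow from the line to the 2-sphere, and Hasimoto's transform [11] turns it into the cubic Schrödinger equation. This example is the prototype of Schrödinger flows between manifolds [6, 24]. When the deformation of the vortex core is taken into account, the filament obeys the non-integrable model of Fukumoto and Moffatt [7]. Ding and Wang [5] found the geometric flow behind that model. For a map $u$ from $\mathbb R^d$ to a Kähler manifold $(N,J)$, with tension field $\tau$, their energy is
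$$E(u)=\int\Big(\frac\alpha2|\nabla u|^2+\frac\beta2|\tau|^2+\gamma Q\Big)dx,\qquad Q=\sum_{i,k}\langle R(\partial_iu,J\partial_iu)J\partial_ku,\partial_ku\rangle ,$$
and a *generalized bi-Schrödinger flow* is a solution of
$$u_t=J\operatorname{grad}E(u).\tag{1}$$

The published theory of (1) concerns curves. Segata [19] solved locally the scalar equation obtained by Hasimoto's transform. Chihara and Onodera [3] constructed local solutions of a closely related flow on the line. Onodera proved local existence and uniqueness for closed curves in compact locally Hermitian symmetric spaces [14, 15], and wrote out the equation on flat tori of any dimension [14]. The gauge transformation of [5] is developed further in [4, 16]. A damped version of the sphere-valued equation models frustrated magnets in dimension at most three [9].

The bi-energy and the quartic term are invariant under dilations exactly when $d=4$. This dimension is to (1) what dimension two is to Schrödinger flows and wave maps. For those equations the basic questions are whether small energy implies global regularity, and whether singularities require concentration. The small-energy theorem for Schrödinger flows is due to Bejenaru, Ionescu, Kenig and Tataru [1] for the sphere, and to Li [13] for compact Kähler targets. Large but dispersed energy was treated by Sterbenz and Tataru [21] for wave maps, and conditionally by Smith [20] for Schrödinger flows. Schmid [18] has a small-data theorem at critical regularity for biharmonic wave maps. We know of no corresponding result for (1).

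This article answers both questions for (1) on $\mathbb R^4$, for every compact Kähler target. Theorem 1 shows that the space-time $L^4$ norm of $\nabla^2u$ controls the flow. Theorem 2 shows that a flow of bounded energy stays smooth as long as $\|\nabla u\|_{L^4}$ is small. For $\alpha=0$ it also gives global existence and scattering for data that are bounded in $\dot H^2$ and small only in the Besov space $\dot B^2_{2,\infty}$. Corollary 1 is the small-energy theorem for $\alpha\beta\ge0$. Theorem 3 concerns arbitrary large data: if the $H^2$ norm stays bounded, a singularity forces $|\nabla u|^4$ to concentrate. The $H^2$ bound is automatic in natural cases, including Hermitian symmetric targets of compact type when $\beta\gamma>0$.

The main obstacle is the connection $A$ of the pulled-back tangent bundle. It enters the equation through a third-order term, which is not small even when the energy is dispersed. We bound its size along rays by the initial energy alone. This uses only the symmetry of that term and local conservation laws, and it avoids both a parametrix and an induction on energy.

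Several tools come from earlier work. Our gauge is a variant of Tao's caloric gauge [22], with mollification in place of the heat flow. Frequency envelopes come from [23]. Using the mass density of one wave as a virial weight for another is an idea of Planchon and Vega [17], developed for quasilinear and geometric flows in [12, 25].

Section 2 contains the local theory, the gauge and the function spaces. Section 3 proves the space-time estimates. Section 4 derives the theorems on global flows and on concentration, and Section 5 states what remains open.

## 2. Preliminaries

### 2.1 The equation and its derivatives

Let $N$ be a compact Kähler manifold, isometrically embedded in a Euclidean space. Fix $u_\infty\in N$ and assume $\beta\neq0$. A *smooth solution* on an interval $I$ is a solution of (1) with $u-u_\infty\in C^\infty(I;H^\infty(\mathbb R^4))$. Rescaling time, we take $\beta=1$. Replacing $J$ by $-J$ reverses time, so it suffices to consider $t\ge0$. All constants may depend on $N,\alpha,\gamma$.

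We write $\|\cdot\|_p$ for the norm of $L^p(I\times\mathbb R^4)$, $\|\cdot\|_{q,p}$ for that of $L^q_tL^p_x$, and $\|\cdot\|_{L^p}$ for the norm at a fixed time. The symbol $\nabla$ denotes ordinary derivatives and $D$ covariant ones. Put
$$\psi=(\partial_1u,\dots,\partial_4u),\qquad V_k=D^k\psi,\qquad W=|\nabla^2u|+|\nabla u|^2,$$
$$\Delta_D=\sum_jD_j^2,\qquad \mathcal D=\Delta_D^2-\alpha\Delta_D,\qquad\mathcal D_0=\Delta^2-\alpha\Delta .$$
We use freely Kato's inequality $|\nabla|v||\le|Dv|$ and the inequalities
$$\|\nabla^2u\|_{L^2}\lesssim\|\tau\|_{L^2}+\|\psi\|_{L^4}^2,\qquad \|f\|_{L^4}\lesssim\|\nabla f\|_{L^2},\qquad\|f\|_{L^8}^2\lesssim\|f\|_{L^4}\|\nabla f\|_{L^4}.$$

The first variation of the energy is
$$dE[X]=\int\alpha\langle\psi_j,D_jX\rangle+\langle\tau,\Delta_DX+R(X,\psi_j)\psi_j\rangle+O(|\psi|^3|DX|+|\psi|^4|X|).\tag{2}$$
A *monomial of weight* $w$ is a smooth tensor on $N$ evaluated on $V_{k_1},\dots,V_{k_n}$, where $n\ge3$ and $\sum(k_i+1)=w$. Let $\mathcal O_w$ denote a finite sum of such monomials. Then $u_t=J(\Delta_D\tau-\alpha\tau+\mathcal O_4)$, and commuting derivatives gives
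$$D_tV_k=J\mathcal DV_k+\mathcal O_{k+5}+\alpha\mathcal O_{k+3}.\tag{3}$$
In (2), take $X$ to be $J$ times the tangential part of a Euclidean vector field $Z$. This gives
$$\Big|\int(u_t+\alpha J\tau)\cdot Z\Big|\lesssim\int W|\nabla^2Z|+|\psi|W|\nabla Z|+W^2|Z| .\tag{4}$$

Finally, let $\phi(x_j)$ be real, $m=\phi'$, and $M=-i(\phi\partial_j+m/2)$. Integration by parts gives the virial identity
$$2\operatorname{Re}\langle Mw,i\mathcal D_0w\rangle=-4\int m|\nabla\partial_jw|^2+O\Big(\int(|m''|+|\alpha m|)|\nabla w|^2+(|m''''|+|\alpha m''|)|w|^2\Big).\tag{5}$$

### 2.2 Smooth local solutions

We need a local theory as a starting point. The weighted energy below adapts an idea of [3]. Sobolev norms of sections are defined with $D$.

**Proposition 1.** *Every $u_0:\mathbb R^4\to N$ with $u_0-u_\infty\in H^\infty$ generates a unique smooth solution, for a time depending only on $\|\psi(0)\|_{H^{20}}$. The energy is conserved.*

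**Proof.** Consider $u_t=(J-\varepsilon)\operatorname{grad}E$ with $0\le\varepsilon\le1$, on an interval where $\|\psi\|_{H^{20}}\le B$. Let a section $v$ satisfy
$$D_tv=(J-\varepsilon)\mathcal Dv+f_1+f_2,\qquad|f_1|\le C_0|\psi|^2|D^2v|+C_B|\psi|(|Dv|+|v|).$$
Put $\phi_j=C_1\int_{y_j<x_j}\sum_{l\le3}|V_l|^2dy$. Sobolev's inequality on hyperplanes gives $\partial_j\phi_j\gtrsim C_1|\psi|^2$. The functions $\partial_t\phi_j$ and $\partial_j^l\phi_j$, $l\le5$, are bounded by $C_B$. For fixed $C_2\ge0$ set
$$\mathcal E=\|Dv\|_{L^2}^2+\sum_j\int\phi_j\langle Jv,D_jv\rangle+C_2\|v\|_{L^2}^2 .$$

In $d\mathcal E/dt$, the first term contributes $-2\varepsilon\|D\Delta_Dv\|_{L^2}^2+O(C_0\int|\psi|^2|D^2v|^2)$. By the computation leading to (5), the second contributes $-4\sum_j\int\partial_j\phi_j|DD_jv|^2$. All remaining terms, including the curvature terms, are bounded by
$$C_B\Big(\int|\psi||D^2v|(|Dv|+|v|)+\|v\|_{H^1}^2+\|f_2\|_{H^1}^2+\varepsilon\|v\|_{H^3}\|v\|_{H^2}\Big).$$
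Choose $C_1$ large in terms of $C_0$. Young's inequality and interpolation give
$$d\mathcal E/dt\le C_B(\|v\|_{H^1}^2+\|f_2\|_{H^1}^2).\tag{6}$$

For $\varepsilon>0$ the flow is parabolic. Indeed, write points near $N$ as $u+\nu$ with $\nu$ normal, and adjoin the equation $\nabla_t^\perp\nu=-\varepsilon(\Delta^\perp)^2\nu$. The system for $u+\nu$ is quasilinear and strongly parabolic. It has a smooth local solution, which persists while high Sobolev norms stay bounded. Since $\|\nu\|_{L^2}$ does not increase, $\nu=0$.

Apply (6) to $v=V_{k-1}$ with $k\ge20$, collecting in $f_1$ the monomials that contain $V_k$ or $V_{k+1}$. In each monomial of $f_2$ and $Df_2$, all factors but one are bounded pointwise in terms of $\|\psi\|_{H^{k-1}}$. Hence $\|f_2\|_{H^1}\le C(\|\psi\|_{H^{k-1}})(1+\|\psi\|_{H^k})$.

Take first $k=20$ and $C_2=0$. The square of the $H^{19}$ norm grows at rate at most $C_B$. So for a short time $\mathcal E\ge\frac12\|V_{20}\|_{L^2}^2-C$, with $C$ depending only on the initial norm. The bound $B$ therefore closes for large $B$, on an interval independent of $\varepsilon$. For $k>20$, the inequality (6) is linear in the top norm and gives bounds on the same interval by induction. Letting $\varepsilon\to0$ yields a smooth solution, and $dE/dt=0$.

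For uniqueness, write a second solution with the same data as $\exp_uv$ for a short time. Expand the equation to second order along $s\mapsto\exp_u(sv)$. Then $v$ solves the linearization of (1), up to an error whose $H^1$ norm is
$$O(\|v\|_{H^{10}}^2)=O(\|v\|_{H^1}\|v\|_{H^{19}})=O(\|v\|_{H^1}).$$
The linearized equation has the form above, with its zeroth-order terms placed in $f_2$. So (6), with $C_2$ large, gives $v=0$. $\square$

### 2.3 A gauge obtained by mollification

Let $\varepsilon_0>0$ be a small constant depending on $N$, and let $K\ge1\ge\eta>0$. A smooth solution on $I=[0,t_1]$ is *$(K,\eta)$-admissible* if
$$\|\nabla^2u\|_{\infty,2}\le K,\qquad\|\nabla^2u\|_4\le\eta,\qquad\alpha^2|I|\le\eta,$$
and one of the following holds.

- **(a)** $\|\nabla u\|_{\infty,4}\le\varepsilon_0$. In this case put $r_0=\infty$.
- **(b)** $\|u-u_\infty\|_{L^\infty H^2}\le K$, $|I|\le\eta$, and $\|\nabla u(t)\|_{L^4(B(x,r_0))}\le\varepsilon_0$ for all $t,x$, where $r_0=1/K$.

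From now on the constants in $\lesssim$ may depend on $K$.

Choose a Hermitian bundle with a unitary connection whose sum with $TN$ is a trivial bundle $N\times\mathbb C^{n}$. Write the total connection as $d+a$ and its curvature as $\Omega$. After a change of trivialization, $a$ vanishes at $u_\infty$.

Let $\rho$ be a real test function in the unit ball, with integral $1$ and vanishing moments of orders $1$ and $2$. Put $U^r=\rho_r*u$, where $\rho_r=r^{-4}\rho(\cdot/r)$. By Poincaré's inequality, $U^r$ lies within $O(\varepsilon_0)$ of $N$ for $r\le r_0$. Let $u^r$ be its nearest-point projection, and define a unitary matrix $g(r,t,x)$ by
$$\partial_rg+a(\partial_ru^r)g=0,\qquad g|_{r=r_0}=\mathrm{Id}.$$
This makes sense for $r_0=\infty$, because $\partial_rU^r$ and its derivatives are $O(r^{-3})$. In the frame $g$ the connection coefficients $A_\mu(r)$, $\mu=0,\dots,4$, satisfy
$$\partial_rA_\mu=F_\mu(r):=g^{-1}\Omega(\partial_ru^r,\partial_\mu u^r)g,\qquad A_\mu(r_0)=a(\partial_\mu u^{r_0}),$$
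with $A_\mu(\infty)=0$. Here $\partial_0=\partial_t$.

We use the frame at $r=0$ to regard sections as $\mathbb C^n$-valued functions. Then $J=i$ and $D_\mu=\partial_\mu+A_\mu$, with $A_\mu=A_\mu(0)$ skew-Hermitian, and $V_k\in C^1(I;H^\infty)$. We write $A=(A_1,\dots,A_4)$. Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood–Paley projections, and let $I_1f=|x|^{-3}*f$.

**Lemma 1.** *Let $u$ be admissible and $\mathfrak b=\sup_y\|\,|\psi(\cdot+y)|\,|\nabla^3u|\,\|_2$. For each $j$ there is $h_j\in L^1(\mathbb R)$ of norm $O(1)$, equal to zero in case (a), such that*
$$|A|\lesssim I_1(|\psi|^2)+h_j(x_j).\tag{7}$$
*Moreover,*
$$\|A\|_{\infty,4}+\|\nabla A\|_{\infty,2}+\|\nabla\psi\|_{\infty,2}\lesssim1,$$
$$\|W\|_4+\|\nabla A\|_4+\|\nabla\psi\|_4+\|A\|_8^2+\|\psi\|_8^2+\|A_0\|_2\lesssim\eta^{1/4},$$
$$\|P_\lambda A\|_2\lesssim\lambda^{-3}(\mathfrak b+\eta^{1/4}).$$

**Proof.** The stated Gagliardo–Nirenberg inequality gives $\|W\|_4\lesssim\eta$, and $\|W\|_{\infty,2}\lesssim1$.

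Consider first the terms $A_\mu(r_0)$ in case (b). By (4), $q=U^{r_0}-u_\infty$ and $\partial_tq$ are bounded in every $L^\infty H^k$. We have $|A(r_0)|\lesssim|q||\nabla q|$, whose supremum over $t$ and over the variables other than $x_j$ is integrable in $x_j$. This defines $h_j$. The other bounds for these terms follow from $|I|\le\eta$.

Let $\Psi_r,W_r,H_r$ be the averages of $|\psi|,W,|\nabla^3u|$ over $B(x,r)$. Then $\Psi_r\lesssim r^{-1}$ and $W_r\lesssim r^{-2}$. Induction on $l$ gives $|\nabla^lg|\lesssim r^{-l}$ and $|\nabla^lA(r)|\lesssim r^{-l-1}$. By the moment conditions on $\rho$, the spatial components of $F$ satisfy
$$|\nabla^lF(r)|\lesssim r^{-l}\Psi_r\min(\Psi_r,\ rW_r,\ r^2H_r).$$
The first choice gives (7), since $\int\Psi_r^2dr\lesssim I_1(|\psi|^2)$. Hence $\|A\|_{\infty,4}\lesssim1$.

The second choice bounds $\int|\nabla F|dr$ by
$$\int_0^{r_0}\Psi_rW_r\,dr\lesssim\mathcal MW+(\mathcal M\psi)^2,\tag{8}$$
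where $\mathcal M$ is the maximal function and the integral is split at $r=1/\mathcal M\psi(x)$. This gives the bounds for $\nabla A$ and $\|A\|_8$, and then those for $\nabla\psi=V_1-A\psi$.

The third choice, with $l=0$ and $l=4$, gives
$$\int\|P_\lambda F(r)\|_2dr\lesssim\mathfrak b\int_0^\infty r^2\min(1,(r\lambda)^{-4})dr\lesssim\mathfrak b\lambda^{-3}.$$

It remains to treat $A_0$. By (4) and Sobolev's inequality, $u_t=\Delta z-\alpha J\tau$ with $\|z\|_{L^4}\lesssim\|W\|_{L^4}$. Thus
$$\int|F_0|dr\lesssim\int|r^{-1}\partial_rU^r|\,|(\Delta\rho)_r*z|\frac{dr}r+|\alpha|\int\Psi_rW_rdr .$$
Here $r^{-1}\partial_rU^r$ is the convolution of $\nabla^2u$ with a kernel of mean zero at scale $r$. By the square function estimate, the first term has $L^2$ norm $O(\|W\|_4^2)$. By (8), the second has $L^2$ norm $O(|\alpha||I|^{1/2})$. $\square$

### 2.4 Norms at a single frequency

Split $P_\lambda=\sum_{j=1}^4P_\kappa$, with $\kappa=(\lambda,j)$, where the smooth symbol of $P_\kappa$ is supported in $\lambda/2\le|\xi|\le2\lambda$, $|\xi_j|\ge\lambda/5$. Write $x'$ for the variables other than $x_j$. Let $\delta_0$ be a small absolute constant, fixed in Step 5 below.

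**Definition.** A function $m(t,x_j)\ge0$ is a *$\lambda$-density* if $\phi=\int_{-\infty}^{x_j}m$ satisfies
$$\phi\le1,\qquad|\partial_j^lm|\le(\delta_0\lambda)^lm\quad(l\le4),\qquad|\partial_t\phi|\le\delta_0\lambda^3m+e(t),$$
for some $e$ with $\|e\|_{L^1(I)}\le1$. In particular $m\le\delta_0\lambda$. We put
$$S_\kappa(w)=\lambda^{3/2}\sup_m\Big(\iint m|w|^2\Big)^{1/2},\qquad\|w\|_\kappa=\|w\|_{\infty,2}+\lambda^{2/3}\|w\|_3+S_\kappa(w),$$
and denote the dual norm by $\|\cdot\|_\kappa^*$.

These norms are translation invariant, and $\|w\|_\kappa$ is monotone in $|w|$. Frequency projections, and derivatives of frequency-localized functions, are convolutions with integrable kernels. We therefore estimate them by translates without comment.

If $w$ has frequency $\lesssim\lambda$, then interpolation, Bernstein's inequality and the use of time-independent densities give
$$\|w\|_{4,p}\lesssim\lambda^{1-4/p}\|w\|_\kappa\quad(p\ge8/3),\qquad\sup_{x_j}\|w\|_{L^2_{t,x'}}\lesssim\lambda^{-3/2}S_\kappa(w).\tag{9}$$

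For $\lambda^2\gg|\alpha|$, stationary phase bounds the kernel of $e^{it\mathcal D_0}$ at frequency $\lambda$ by $C\lambda^{-4}t^{-2}$ (compare [2]). The $TT^*$ argument gives $\|e^{it\mathcal D_0}f\|_3\lesssim\lambda^{-2/3}\|f\|_{L^2}$ for $f$ of frequency $\sim\lambda$. For $\lambda^2\lesssim|\alpha|$ the same bound follows from $|I|\lesssim\lambda^{-4}$.

For continuous $z:I\to L^2$, let $\|z\|_{V^2}$ be $\|z(0)\|_{L^2}$ plus the supremum, over partitions, of $(\sum\|z(t_{k+1})-z(t_k)\|_{L^2}^2)^{1/2}$. The embedding $V^2\subset U^3$ and transference [10, §2] give, for $z$ of frequency $\sim\lambda$,
$$\|e^{it\mathcal D_0}z(t)\|_3\lesssim\lambda^{-2/3}\|z\|_{V^2}.\tag{10}$$

For a nonnegative sequence $d_\lambda$, its *envelope* is $\tilde d_\lambda=\sup_\mu\min(\lambda/\mu,\mu/\lambda)^{1/4}d_\mu$. This operation is idempotent and bounded on $\ell^2$.

## 3. Space-time estimates for generalized bi-Schrödinger flows

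**Theorem 1.** *For every $K$ there is $\eta>0$ with the following property. Let $u$ be $(K,\eta)$-admissible, and let $c_\lambda$ be the envelope of $\lambda\|P_\lambda\psi(0)\|_{L^2}$. Then*
$$\lambda\|P_\lambda\psi\|_{\infty,2}+\lambda^{5/3}\|P_\lambda\psi\|_3+\lambda\|e^{-it\mathcal D_0}P_\lambda\psi\|_{V^2}\lesssim c_\lambda .\tag{11}$$
*For each $k\ge1$, the norm $\|V_k\|_{\infty,2}$ is bounded in terms of $K$, $k$ and $\|V_1(0)\|_{H^{k-1}}$.*

**Proof.** Let $Bv=A_l\partial_lv+\partial_l(A_lv)$ and $T_A=\Delta B+B\Delta$. The operator $T_A$ is symmetric, and it is the part of $\Delta_D^2$ that is linear in $A$. For a small $\delta>0$ and a frequency $\lambda$, put $A^\flat=P_{\le\delta\lambda}A$ and $T^\flat=T_{A^\flat}$.

Given $v\in C^1(I;H^\infty)$ and $w=P_\kappa v$, define $f_\kappa$ by
$$\partial_tw=i\mathcal D_0w+iT^\flat w+f_\kappa .\tag{12}$$
Set
$$n_\kappa(v)^2=\|w(0)\|_{L^2}^2+\|f_\kappa\|_\kappa^*\|w\|_\kappa,\qquad d_\lambda(v)=\lambda\sum_j(\|w\|_\kappa+\|f_\kappa\|^*_\kappa),\qquad X(v)=\|d_\lambda(v)\|_{\ell^2}.$$
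The quantity $X(v)$ is finite, and it depends continuously and monotonically on $I$. By (9),
$$\|\nabla v\|_{\infty,2}+\|\nabla v\|_4+\|v\|_{\infty,4}+\|v\|_8\lesssim X(v).\tag{13}$$

We assume $X(\psi)\le\mathfrak m$, and we shall prove $X(\psi)\lesssim1$. The constants in $\lesssim$ never depend on $\mathfrak m,\delta,\eta$. We write $\epsilon$ for any quantity bounded by $C(K,\mathfrak m)\eta^\theta$ with a fixed $\theta>0$. We write $o(1)$ for any quantity that becomes arbitrarily small when first $\delta$ and then $\eta$ are chosen small in terms of $K$ and $\mathfrak m$.

**Step 1: mass densities.** Since $\mathcal D_0$ and $T^\flat$ are symmetric, (12) gives $\|w\|_{\infty,2}\lesssim n_\kappa$.

Let $w=P_{\kappa'}v$ have frequency $\nu$, and fix any direction $j$. Let $\Theta(y)=\int_{-\infty}^y(1+s^2)^{-1}ds$, and put
$$\phi(t,y)=\int\Theta(\nu(y-x_j))|w|^2dx,\qquad m=\partial_y\phi .$$
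Then $\phi\lesssim n_{\kappa'}^2$ and $|\partial^lm|\lesssim\nu^lm$. Frequency localization gives $\int|w|^2dx'\lesssim m$.

Differentiate $\phi$ in $t$. In the commutator of the weight with $\mathcal D_0+T^\flat$, at least one derivative falls on the weight. Since $|\nabla^lA^\flat|\lesssim\nu^{l+1}$, this commutator contributes $O((\nu^3+|\alpha|\nu)m)$. If $\nu^2\le|\alpha|$, then $|\alpha|\nu m\lesssim\alpha^2n_{\kappa'}^2$, whose time integral is $O(n_{\kappa'}^2)$.

The source contributes at most
$$e(t)=2\sup_y\Big|\int\langle f_{\kappa'},\Theta(\nu(y-x_j))w\rangle\,dx\Big|.$$
Choose $y$ and a phase measurably in $t$. Monotonicity of the norm gives $\int e\,dt\lesssim n_{\kappa'}^2$. Hence there is $\delta_1>0$, independent of $\mathfrak m$ and $\delta$, such that for $\nu\le\delta_1\lambda$
$$\int|P_{\kappa'}v|^2dx'\ \lesssim\ n_{\kappa'}(v)^2\times(\text{a $\lambda$-density}).\tag{14}$$

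**Step 2: bilinear estimates.** Throughout, $\varphi$ denotes a function of frequency $\lesssim\lambda$. We claim that
$$\sup_y\|\,|P_\mu v(\cdot+y)|\,|\varphi|\,\|_2\lesssim\lambda^{-1}\min(\mu/\lambda,\lambda/\mu)^{1/2}d_\mu(v)\|\varphi\|_\kappa .\tag{15}$$
For $\mu\le\delta_1\lambda$ this follows from (14) and Bernstein's inequality in the three variables $x'$. For $\mu>\delta_1\lambda$, put both factors in $L^4$. Summing over $\mu$, we obtain
$$|f|\le G|v|\quad\Longrightarrow\quad\lambda\|P_\kappa f\|_\kappa^*\lesssim\|G\|_2\,\tilde d_\lambda(v).\tag{16}$$

Next we show that
$$\sup_y\|\,|\psi(\cdot+y)|\,|D^2v|\,\|_2\le\epsilon X(v).\tag{17}$$
By Lemma 1 and (13), we may replace $D^2v$ by $\nabla^2v$. Expand the product into the terms $P_\mu\psi(\cdot+y)\nabla^2P_\lambda v$. By (15), those with $\mu/\lambda\notin[\vartheta,1/\vartheta]$ contribute $O(\vartheta^{1/2}\mathfrak mX(v))$. By the pointwise Cauchy–Schwarz inequality and the square function estimate, the others contribute $O(\vartheta^{-2}\|\nabla\psi\|_4X(v))$. Taking $\vartheta$ to be a small power of $\eta$ proves (17).

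Since $|\nabla^3u|\lesssim|D^2\psi|+|\psi|W$, we get $\mathfrak b\le\epsilon$ in Lemma 1.

**Step 3: the connection as a weight.** Put $\mathfrak a^2=1+\sum_{\kappa'}\nu^2n_{\kappa'}(\psi)^2$, where $\nu$ is the frequency of $\kappa'$. Then $\mathfrak a\lesssim1+\mathfrak m$. We claim that, uniformly in $y$,
$$\lambda^3\iint|A(\cdot+y)||\varphi|^2\lesssim\mathfrak a^2S_\kappa(\varphi)^2+\epsilon\|\varphi\|_\kappa^2 .\tag{18}$$

Use (7). The term $h_j$ is covered by (9). Split $\psi=\psi_<+\psi_>$ at frequency $\delta_1\lambda$. The Hardy–Littlewood–Sobolev inequality gives
$$\|I_1(|\psi_>|^2)\|_{2,4}\lesssim\|\psi_>\|_4^2\le\epsilon\lambda^{-2}.$$
Together with $\|\varphi\|_{4,8/3}^2\lesssim\lambda^{-1}\|\varphi\|_\kappa^2$, this yields the last term of (18).

The function $I_1(|\psi_<|^2)(x)$ is a constant multiple of the integral over $r>0$ of the average of $|\psi_<|^2$ on $B(x,r)$. Let $m_{\nu,r}$ be the average of $\int|P_\nu\psi|^2dx'$ over $(x_j-r,x_j+r)$. The average of $|P_\nu\psi|^2$ on $B(x,r)$ is $O(\min(\nu,1/r)^3m_{\nu,r})$. By Cauchy–Schwarz in $\nu$,
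$$I_1(|\psi_<|^2)\lesssim\sum_{\nu\le\delta_1\lambda}\int_0^\infty\min(\nu,1/r)^3\max(\nu r,1/(\nu r))^{1/2}\,m_{\nu,r}\,dr .$$
The coefficient of $m_{\nu,r}$ has integral $O(\nu^2)$. By (14), the right side is dominated by a superposition of $\lambda$-densities of total weight $O(\mathfrak a^2)$. This proves (18).

We also have
$$\lambda^2\iint|A(\cdot+y)|^2|\varphi|^2\le o(1)\|\varphi\|_\kappa^2 .\tag{19}$$
For $A^\flat$, this follows from (18) and $|A^\flat|\lesssim\delta\lambda$. For the remainder, use $\|A-A^\flat\|_4\le\epsilon(\delta\lambda)^{-1}$.

**Step 4: the source in (12).** Let $D_tv=i\mathcal Dv+f$. We claim that
$$\lambda\|f_\kappa\|_\kappa^*\le o(1)\tilde d_\lambda(v)+\lambda\|P_\kappa f\|^*_\kappa .\tag{20}$$

Expand $\Delta_D=\Delta+B+A_lA_l$. In $(B+A_lA_l)^2$, write the left factor $B$ as $2\partial_lA_l-\operatorname{div}A$ and the right one as $2A_l\partial_l+\operatorname{div}A$. Then $\partial_tv-i\mathcal D_0v-f$ is a sum of terms $\nabla^a(c\nabla^bv)$, with the following coefficients.

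| $a+b$ | coefficient $c$ |
|---|---|
| 3 | $A$; these terms add up to $iT_Av$ |
| 2 | $AA$ |
| 1 | $A\nabla A$, $AAA$ or $\alpha A$ |
| 0 | functions with $\lVert c\rVert_2\le\epsilon$ |

By Lemma 1, $\|P_\mu A\|_4\le\epsilon\mu^{-1}$ and $\|P_\mu A\|_2\le\epsilon\mu^{-3}$, so $\|P_\mu A\|_{8/3}\le\epsilon\mu^{-2}$. We also have $\|A\|_8\le\epsilon$ and $|\alpha|\|\nabla A\|_2\le\epsilon$. In a product of frequency above $\mu$, some factor has frequency $\gtrsim\mu$. Hölder's inequality therefore gives, for all the coefficients,
$$\|P_{>\mu}c\|_2\le\epsilon\mu^{-a-b}.$$

Pair $P_\kappa\nabla^a(c\nabla^bP_\mu v)$ with a test function $\varphi$. If $\mu\notin[\lambda/16,16\lambda]$, only frequencies $\gtrsim\max(\lambda,\mu)$ of $c$ contribute. Otherwise split $c$ at frequency $\delta\lambda$. In both cases the high-frequency part of $c$ contributes at most $\delta^{-3}\epsilon$ times the left side of (15). The sum over $\mu$ is bounded by $o(1)\lambda^{-1}\tilde d_\lambda(v)\|\varphi\|_\kappa$.

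There remain the terms with $P_{\le\delta\lambda}c$ and $\mu\sim\lambda$.

- For $a+b=0$, put $P_\mu v$ and $\varphi$ in $L^4$.
- For $c=AA$, use (19) and Cauchy–Schwarz.
- For $c=A\nabla A$ or $AAA$, use $|c|\lesssim\lambda|A|^2+\lambda^{-1}(|\nabla A|+|A|^2)^2$ to reduce to the previous two cases.
- For $c=\alpha A$, use $\|c\|_{2,4}\le\epsilon$ and (9) with $p=8/3$.
- For $a+b=3$, what is left after subtracting $iT^\flat w$ is $i[P_\kappa,T^\flat]v$. The commutator replaces $A^\flat$ by translates of $\lambda^{-1}\nabla A^\flat$. These are superpositions of translates of $A$ of total weight $O(\delta)$, so (18) applies with a factor $\delta$.

Each contribution is bounded by $o(1)\lambda^{-1}\tilde d_\lambda(v)\|\varphi\|_\kappa$. This proves (20).

**Step 5: estimates for (12).** We first show that
$$S_\kappa(w)^2\lesssim n_\kappa^2+o(1)\|w\|_\kappa^2 .\tag{21}$$
If $\lambda^2\lesssim|\alpha|$, this follows from $m\le\delta_0\lambda$ and $|I|\lesssim\lambda^{-4}$. Otherwise, let $m$ be a $\lambda$-density and let $M$ be as in (5). We differentiate $\lambda^{-1}\langle Mw,w\rangle$, which is $O(n_\kappa^2)$, and integrate over $I$.

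The main term from (5) is $-4\lambda^{-1}\iint m|\nabla\partial_jw|^2$. The errors in (5), together with the term containing $\partial_t\phi$, are bounded by
$$C(\delta_0+|\alpha|\lambda^{-2})S_\kappa(w)^2+O(n_\kappa^2),$$
where $C$ is absolute. The source contributes $O(n_\kappa^2)$, because $\|\lambda^{-1}Mw\|_\kappa\lesssim\|w\|_\kappa$.

Since $T^\flat$ is symmetric, it contributes only through $\lambda^{-1}[M,T^\flat]$. The terms of this commutator in which an additional derivative falls on $A^\flat$ gain a factor $\delta$ and are estimated by (18). The other terms contain $m$ or its derivatives, and are $O(\delta S_\kappa(w)^2)$ because $|\nabla^lA^\flat|\lesssim\delta\lambda^{l+1}$. Altogether they give $o(1)\|w\|_\kappa^2$.

On the spectrum of $w$ we have $|\xi_j|\sim\lambda$. Hence $S_\kappa(w)^2\le C\lambda^{-1}\sup_m\iint m|\partial_j^2w|^2$. Taking the supremum over $m$ and fixing $\delta_0$ small proves (21).

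The same proof with $A=0$ and no source shows that $\|e^{it\mathcal D_0}z\|_\kappa\lesssim\|z\|_{L^2}$ whenever the spectrum of $z$ lies in that of $P_\kappa$. For such $z_k$ and disjoint intervals $I_k$ it follows that
$$\Big\|\sum_k1_{I_k}e^{it\mathcal D_0}z_k\Big\|_\kappa^2\lesssim\sum_k\|z_k\|_{L^2}^2 .$$
Test (12) against this function, with $z_k$ the increment of $e^{-it\mathcal D_0}w$ over $I_k$. We obtain
$$\|e^{-it\mathcal D_0}w\|_{V^2}\lesssim\|w(0)\|_{L^2}+\|f_\kappa\|_\kappa^*+\|T^\flat w\|_\kappa^* .\tag{22}$$
By (18) and Cauchy–Schwarz,
$$\|T^\flat w\|_\kappa^*\lesssim\mathfrak a^2S_\kappa(w)+\epsilon\|w\|_\kappa .\tag{23}$$

**Step 6: closing the estimate.** Every monomial in (3) with $k=0$ contains a factor $\psi$. Hence $D_t\psi=i\mathcal D\psi+f$, where
$$|f|\le G|\psi|,\qquad G=C(|\psi||D^2\psi|+W^2+|\alpha||\psi|^2).$$
By (17) and Lemma 1, $\|G\|_2\le\epsilon$. By (16) and (20), the sources of $\psi$ satisfy $\lambda\|f_\kappa\|_\kappa^*\le o(1)\tilde d_\lambda(\psi)$. Therefore
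$$\mathfrak a^2\lesssim1+\|\nabla\psi(0)\|_{L^2}^2+o(1)\lesssim1 .$$
This is the decisive point: the large constant in (23) does not depend on $\mathfrak m$.

For any $v$, the estimates (10), (21), (22), (23) and Young's inequality now give
$$\|w\|_\kappa+\|e^{-it\mathcal D_0}w\|_{V^2}\lesssim\|w(0)\|_{L^2}+\|f_\kappa\|_\kappa^* .$$
Insert (20) and (16), take envelopes, and absorb the $o(1)$ term. For $v=\psi$ we get $d_\lambda(\psi)\lesssim c_\lambda$ and (11). More generally,
$$|D_tv-i\mathcal Dv|\le\sum_iG_i|v_i|\quad\Longrightarrow\quad X(v)\lesssim\|\nabla v(0)\|_{L^2}+\sum_i\|G_i\|_2X(v_i).\tag{24}$$

In particular $X(\psi)\le C_K$, with $C_K$ independent of $\mathfrak m$. Enlarge $C_K$ so that this also holds when $I$ is a point. Choose $\mathfrak m=2C_K$, then $\delta$, then $\eta$. Continuity in $t_1$ removes the assumption $X(\psi)\le\mathfrak m$.

**Step 7: higher derivatives.** Let $k\ge1$ and $Y_k=1+\sum_{j\le k}X(V_j)$. Suppose that $Y_{k-1}$ is bounded. Constants in this step may depend on that bound and on $k$. By (13), $X(V_j)$ controls $V_j$ in $L^\infty L^4\cap L^8$ and $V_{j+1}$ in $L^\infty L^2\cap L^4$.

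Assign to the norm $\|V_j\|_p$, $4\le p<\infty$, the *level* $\ell=j+1-8/p$. Use Hölder's inequality for $p\le8$, and $\|f\|_{L^p}\lesssim\|f\|_{L^8}^{8/p}\|\nabla f\|_{L^4}^{1-8/p}$ for $p\ge8$. For $0\le\ell\le k$ these give
$$\|V_j\|_p\le CY_k^{(\ell-k+1)_+}.$$
If $\ell<1$ there is an additional factor $\epsilon$, which comes from $\|\psi\|_8$ or $\|V_1\|_4$.

Bound each monomial of $\mathcal O_{k+5}$ by $G|V_s|$, where $V_s$ is its factor of lowest order. Then $s\le k$, with equality only if $k=1$. If $G=C|\psi||V_{k+2}|$, then $s=0$ and $\|G\|_2\le\epsilon X(V_k)$ by (17).

In every other case the factors $V_{k_i}$ of $G$ satisfy $\sum\min(2,k_i+1)\ge4$. Choose exponents with
$$0<8/p_i\le\min(2,k_i+1),\qquad\sum8/p_i=4 .$$
The levels are nonnegative and add up to $k-s$. So Hölder's inequality bounds $\|G\|_2X(V_s)$ by a power of $Y_k$ that is at most one. If the power equals one, then some level is below $1$, and we gain a factor $\epsilon$.

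For the monomials of $\alpha\mathcal O_{k+3}$, argue in the same way at fixed time, using $\|f\|_{L^p}\lesssim\|f\|_{L^4}^{4/p}\|\nabla f\|_{L^4}^{1-4/p}$. They contribute at most $C|\alpha||I|^{1/2}Y_k$. Thus (24) gives, for some $\vartheta<1$,
$$Y_k\le C\big(1+\|\nabla V_k(0)\|_{L^2}+\epsilon Y_k+Y_k^{\vartheta}\big).$$

Divide $I$ into subintervals on which $u$ is $(K,\eta_k)$-admissible, with $\eta_k$ so small that $C\epsilon\le1/2$. Their number depends only on $\eta_k$. We obtain a bound for $Y_k$ on each of them in turn, and hence a bound for $\|V_{k+1}\|_{\infty,2}$. Induction on $k$ completes the proof. $\square$

**Remark 1.** The bounds for all $V_k$, $k\ge1$, also bound $\|u_t\|_{L^2}$. On a bounded time interval they therefore bound every Sobolev norm of $u-u_\infty$. By Proposition 1, a solution that is $(K,\eta)$-admissible on every compact subinterval of $[t_0,t_*)$, with $t_*<\infty$, extends beyond $t_*$.

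## 4. Global flows and concentration

We first show that dispersion makes the controlling norm small. From now on $\eta=\eta(K)$ is the constant of Theorem 1.

**Lemma 2.** *Let $u$ be $(K,\eta)$-admissible, and suppose that $\|\nabla u(t)\|_{L^4(B(x,1/\Lambda))}\le\varepsilon$ for all $t,x$. Here $\Lambda\ge0$, and $\Lambda=0$ means that the ball is $\mathbb R^4$. If $\sigma=\varepsilon^{1/8}+\Lambda|I|^{1/4}\le1$, then $\|\nabla^2u\|_4\lesssim\sigma^{1/2}$.*

**Proof.** Let $z_\lambda=\lambda P_\lambda\psi$. For $\lambda\ge\Lambda$ we have $\|z_\lambda\|_\infty\lesssim\varepsilon\lambda^2$. Interpolating with the $L^3$ bound in (11) gives $\|z_\lambda\|_4\lesssim\varepsilon^{1/4}c_\lambda^{3/4}$. For $\mu\le\lambda$, (11) also gives
$$\|\,|z_\mu||z_\lambda|\,\|_2\le\|z_\mu\|_{4,8}\|z_\lambda\|_{4,8/3}\lesssim(\mu/\lambda)^{1/2}c_\mu c_\lambda .$$
Take the geometric mean of these bounds and use the square function estimate:
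$$\|\nabla P_{\ge\Lambda}\psi\|_4^4\lesssim\varepsilon^{1/2}\sum_{\mu\le\lambda}(\mu/\lambda)^{1/2}(c_\mu c_\lambda)^{7/4}\lesssim\varepsilon^{1/2}.$$
The low frequencies satisfy $\|\nabla P_{<\Lambda}\psi\|_4\lesssim\Lambda|I|^{1/4}$. So $\|\nabla\psi\|_4\lesssim\sigma$ and $\|\psi\|_8\lesssim\sigma^{1/2}$. The conclusion follows from $|\nabla^2u|\lesssim|\nabla\psi|+(|A|+|\psi|)|\psi|$. $\square$

**Theorem 2.** *Let $N$ be a compact Kähler manifold and $\beta=1$. For every $K$ there is $\varepsilon>0$ such that the following hold on $\mathbb R^4$.*

1. *If a smooth solution on $[0,t_*)$, $t_*<\infty$, satisfies $\|\nabla^2u(t)\|_{L^2}\le K$ and $\|\nabla u(t)\|_{L^4}\le\varepsilon$ for all $t$, then it extends beyond $t_*$.*

2. *Let $\alpha=0$ and $u_0-u_\infty\in H^\infty$, with*
$$\|\nabla^2u_0\|_{L^2}\le K,\qquad\sup_\lambda\|P_\lambda\nabla^2u_0\|_{L^2}\le\varepsilon .$$
*Then the solution is smooth for all $t\in\mathbb R$. It satisfies $\nabla^2u\in L^4(\mathbb R\times\mathbb R^4)$ and $\sup_t\|\nabla^ku\|_{L^2}<\infty$ for every $k\ge2$. In the gauge with $r_0=\infty$, there are $\psi_\pm\in\dot H^1$ such that*
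$$\|\psi(t)-e^{it\Delta^2}\psi_\pm\|_{\dot H^1}\to0\qquad(t\to\pm\infty).$$
*In particular $\|\nabla u(t)\|_{L^4}\to0$.*

**Proof.** 1) Take $\varepsilon\le\varepsilon_0$, and let $I$ be a compact interval with $\alpha^2|I|\le\eta$. On any initial part of $I$ where $\|\nabla^2u\|_4\le\eta$, the solution is admissible of type (a). Lemma 2 with $\Lambda=0$ improves this bound to $\eta/2$ if $\varepsilon$ is small. By continuity, $u$ is admissible on all of $I$. Apply this on intervals near $t_*$ and use Remark 1.

2) We use the refined Sobolev inequality [8], which with Bernstein's inequality reads
$$\|f\|_{L^4}^2\lesssim\|\nabla f\|_{L^2}\,\sup_\lambda\lambda\|P_\lambda f\|_{L^2}.\tag{25}$$
It gives $\|\nabla u_0\|_{L^4}\lesssim\varepsilon^{1/2}$. As long as $\|\nabla u(t)\|_{L^4}\le1$, conservation of energy gives $\|\nabla^2u(t)\|_{L^2}\le K_1$, with $K_1$ depending only on $K$. Let $\varepsilon_1\le1$ be the constant of part 1 for $K_1$. Since $\alpha=0$, the proof of part 1 shows that $u$ is admissible on every interval $[0,t_1]$ on which $\|\nabla u\|_{L^4}\le\varepsilon_1$.

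We claim that $\sup_\lambda c_\lambda\lesssim\varepsilon^{1/2}$. At $t=0$ write $\psi=\mathsf e\nabla u$, where the bounded matrix $\mathsf e$ represents the frame. We have $|\nabla\mathsf e|\lesssim|A|+|\nabla u|$, so $\|\nabla\mathsf e\|_{L^4}\lesssim\varepsilon^{1/2}$ by (7). Hence $\nabla\psi=\mathsf e\nabla^2u+O_{L^2}(\varepsilon)$.

In $P_\lambda(\mathsf e\nabla^2u)$, the frequencies of $\nabla^2u$ comparable to $\lambda$ contribute $O(\varepsilon)$ in $L^2$. The lower frequencies contribute at most
$$C\|P_{\gtrsim\lambda}\mathsf e\|_{L^4}\|P_{\ll\lambda}\nabla^2u\|_{L^4}\lesssim\varepsilon^{1/2}.$$
By Bernstein's inequality, a higher frequency $\mu$ contributes at most
$$C\lambda\|P_{\gtrsim\mu}\mathsf e\|_{L^4}\|P_\mu\nabla^2u\|_{L^2}\lesssim(\lambda/\mu)\varepsilon^{1/2}.$$
This proves the claim.

Now (11) and (25) give $\|\nabla u(t)\|_{L^4}\lesssim\varepsilon^{1/4}$, which is below $\varepsilon_1/2$ for small $\varepsilon$. By continuity and part 1, the solution is global and is admissible on every interval $[0,t_1]$. The bounds of Theorem 1 are independent of $t_1$, which gives the stated estimates.

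A function of finite $V^2$ norm has a limit at infinity. Since $c_\lambda\in\ell^2$, (11) shows that $e^{-it\Delta^2}\psi(t)$ converges in $\dot H^1$. The last assertion follows from the decay of free waves in $L^4$, by density. $\square$

**Corollary 1.** *Let $N$ be a compact Kähler manifold, $\beta\ne0$, $\alpha\beta\ge0$ and $\gamma\in\mathbb R$. If $u_0-u_\infty\in H^\infty(\mathbb R^4)$ and*
$$\|\nabla^2u_0\|_{L^2}^2+\frac\alpha\beta\|\nabla u_0\|_{L^2}^2$$
*is sufficiently small, then (1) has a unique global smooth solution.*

**Proof.** With $\beta=1$ and $\alpha\ge0$ we have $\|\nabla^2u\|_{L^2}^2\lesssim|E|+\|\nabla^2u\|_{L^2}^4$. By continuity, $\|\nabla^2u\|_{L^2}$ stays small, and so does $\|\nabla u\|_{L^4}$. Apply part 1 of Theorem 2. $\square$

We now turn to data with no smallness of any kind.

**Theorem 3.** *Let $N$ be a compact Kähler manifold, $\beta\neq0$, and $\alpha,\gamma\in\mathbb R$. Let $u$ be a smooth solution on $\mathbb R^4$ with finite maximal time $t_*$, and suppose that $\sup_{t<t_*}\|u(t)-u_\infty\|_{H^2}<\infty$. Then there are $t_k\to t_*$, $x_k\in\mathbb R^4$ and $r_k\to0$ such that*
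$$\inf_k\int_{B(x_k,r_k)}|\nabla u(t_k)|^4dx>0 .\tag{26}$$

**Proof.** Suppose not. Then for each $\varepsilon>0$ there is $r(\varepsilon)>0$ such that $\|\nabla u(t)\|_{L^4(B(x,r(\varepsilon)))}\le\varepsilon$ for all $x$ and all $t<t_*$.

Fix $K$ larger than both the $H^2$ bound and $1/r(\varepsilon_0)$. This fixes $\eta$ and the constant in Lemma 2. Next choose $\varepsilon$ small and put $\Lambda=1/r(\varepsilon)$. Finally choose $t_0$ so close to $t_*$ that $(1+\alpha^2)(t_*-t_0)\le\eta$ and the bound in Lemma 2 is at most $\eta/2$.

On any interval $[t_0,t]$ where $\|\nabla^2u\|_4\le\eta$, the solution is admissible of type (b), and Lemma 2 gives $\|\nabla^2u\|_4\le\eta/2$. By continuity, $u$ is admissible on $[t_0,t]$ for every $t<t_*$. By Remark 1 it extends beyond $t_*$, a contradiction. $\square$

**Corollary 2.** *Let $H$ be the holomorphic sectional curvature of $N$. Assume that either*

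1. *$\beta\gamma H>0$ everywhere, or*
2. *the sectional curvature is nonpositive, $\alpha\beta>0$ and $\beta\gamma\le0$.*

*Then every smooth solution on $\mathbb R^4$ either exists for all $t\geq0$ or concentrates as in (26). The first case includes all Hermitian symmetric spaces of compact type when $\beta\gamma>0$, and all compact quotients of those of noncompact type when $\beta\gamma<0$.*

**Proof.** Take $\beta=1$. Let $\xi=\sum\zeta_i\psi_i$, where the $\zeta_i$ are independent standard complex Gaussians. The symmetries of the Kähler curvature tensor give
$$Q=\tfrac12\,\mathbb E\langle R(\xi,J\xi)J\xi,\xi\rangle .$$
So $\gamma Q\gtrsim|\psi|^4$ in the first case, and $\gamma Q\ge0$ in the second.

Put $y=\|u-u_\infty\|_{L^2}^2$ and $Z=\|\tau\|_{L^2}^2+\|\psi\|_{L^4}^4$. Apply (2) with $X$ equal to $J$ times the gradient on $N$ of $|\cdot-u_\infty|^2$. This gives $|y'|\lesssim Z+\|\psi\|_{L^2}^2$. Integration by parts gives $\|\psi\|_{L^2}^2\lesssim(yZ)^{1/2}$.

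In the first case $Z\lesssim|E|+\|\psi\|_{L^2}^2$, and hence $Z+\|\psi\|_{L^2}^2\lesssim|E|+y$. In the second case, Bochner's formula gives $\|D\psi\|_{L^2}\le\|\tau\|_{L^2}$, so $E$ bounds $\|\psi\|_{H^1}$ and $Z$. In both cases Gronwall's inequality bounds the $H^2$ norm on bounded intervals, and Theorem 3 applies. $\square$

For the unit sphere $Q=|\nabla u|^4$ and $|\Delta u|^2=|\tau|^2+|\nabla u|^4$. The choice $\beta=1$, $\gamma=1/2$ gives the following special case.

**Corollary 3.** *For maps $\mathbb R^4\to\mathbb S^2$, a smooth solution of*
$$u_t=u\times(\Delta^2u-\alpha\Delta u)$$
*can become singular only by concentrating as in (26). If $\alpha\ge0$ and the energy is small, it is global. If moreover $\alpha=0$, it scatters.*

## 5. Conclusions and remarks

We have shown that the generalized bi-Schrödinger flow in its energy-critical dimension is globally regular for small energy when $\alpha\beta\ge0$, and that singularities of $H^2$-bounded flows require concentration. The target enters only through the Kähler condition and bounds on its geometry. Neither integrability nor a symmetric structure is used.

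One consequence is that an $H^2$-bounded flow stays smooth as long as the maps $u(t)$ are uniformly equicontinuous. Indeed, the Gagliardo–Nirenberg inequality gives $\int_{B(x,r)}|\nabla u|^4\lesssim(\operatorname{osc}_{B(x,2r)}u)^2\|\nabla^2u\|_{L^2}^2$, which then excludes (26).

Three questions are not settled here.

1. Does concentration actually occur under the hypotheses of Corollary 2? For negatively curved targets it is natural to expect global regularity for all data.
2. The lower bound in (26) depends on the solution. Can it be replaced by a constant depending only on the equation, and what is the sharp energy threshold for global regularity?
3. Is there a counterpart of these results for the para-Kähler flows of [5]? There the principal part is not dispersive, and our method does not apply.

## References

[1] Bejenaru I., Ionescu A.D., Kenig C.E., Tataru D.: Global Schrödinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces. Ann. of Math. 173, 1443–1506 (2011).

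[2] Ben-Artzi M., Koch H., Saut J.-C.: Dispersion estimates for fourth order Schrödinger equations. C. R. Acad. Sci. Paris Sér. I 330, 87–92 (2000).

[3] Chihara H., Onodera E.: A fourth-order dispersive flow into Kähler manifolds. Z. Anal. Anwend. 34, 221–249 (2015).

[4] Ding Q., Dong X., Zhong S.: Vortex filaments in Hermitian reductive Lie algebras. arXiv:2607.26650.

[5] Ding Q., Wang Y.D.: Vortex filament on symmetric Lie algebras and generalized bi-Schrödinger flows. Math. Z. 290, 167–193 (2018).

[6] Ding W.Y., Wang Y.D.: Schrödinger flow of maps into symplectic manifolds. Sci. China Ser. A 41, 746–755 (1998).

[7] Fukumoto Y., Moffatt H.K.: Motion and expansion of a viscous vortex ring. Part 1. J. Fluid Mech. 417, 1–45 (2000).

[8] Gérard P., Meyer Y., Oru F.: Inégalités de Sobolev précisées. Séminaire Équations aux Dérivées Partielles, École Polytechnique (1996–1997).

[9] Goldys B., Jiao C., Melcher C.: Stochastic Landau–Lifshitz–Gilbert equations for frustrated magnets under fluctuating currents. arXiv:2306.15843.

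[10] Hadac M., Herr S., Koch H.: Well-posedness and scattering for the KP-II equation in a critical space. Ann. Inst. H. Poincaré Anal. Non Linéaire 26, 917–941 (2009).

[11] Hasimoto H.: A soliton on a vortex filament. J. Fluid Mech. 51, 477–485 (1972).

[12] Ifrim M., Tataru D.: Global solutions for cubic quasilinear Schrödinger flows in two and higher dimensions. arXiv preprint (2024).

[13] Li Z.: Global Schrödinger map flows to Kähler manifolds with small data in critical Sobolev spaces: energy critical case. J. Eur. Math. Soc. 25 (2023).

[14] Onodera E.: Local existence of a fourth order dispersive curve flow on locally Hermitian symmetric spaces and the application. arXiv:1606.04664.

[15] Onodera E.: Uniqueness of 1D generalized bi-Schrödinger flow. arXiv:2005.10575.

[16] Onodera E.: Structure of a fourth-order dispersive flow equation through the generalized Hasimoto transformation. arXiv:2405.00412.

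[17] Planchon F., Vega L.: Bilinear virial identities and applications. Ann. Sci. Éc. Norm. Supér. 42, 261–290 (2009).

[18] Schmid T.: Global results for a Cauchy problem related to biharmonic wave maps. arXiv:2102.12881.

[19] Segata J.: Well-posedness for the fourth-order nonlinear Schrödinger-type equation related to the vortex filament. Differential Integral Equations 16, 841–864 (2003).

[20] Smith P.: Conditional global regularity of Schrödinger maps: subthreshold dispersed energy. Anal. PDE 6, 601–686 (2013).

[21] Sterbenz J., Tataru D.: Energy dispersed large data wave maps in 2+1 dimensions. Comm. Math. Phys. 298, 139–230 (2010).

[22] Tao T.: Geometric renormalization of large energy wave maps. Journées Équations aux Dérivées Partielles, Exp. XI (2004).

[23] Tao T.: Global regularity of wave maps I. Small critical Sobolev norm in high dimension. Int. Math. Res. Not., 299–328 (2001).

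[24] Terng C.L., Uhlenbeck K.: Schrödinger flows on Grassmannians. AMS/IP Stud. Adv. Math. 36, 235–256 (2006).

[25] Wang S., Zhou Y.: Periodic Schrödinger map flow on Kähler manifolds. arXiv:2302.09969.
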